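# Slicing Independence and Uniqueness in Massive Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A non-derivative deformation of general relativity avoids the sixth mode only if its Hessian in lapse and shift is singular. We solve this condition non-perturbatively when it is imposed on an open set of time slicings, assuming no symmetry. In four dimensions, with stable vector modes and a generic stress tensor, the potential must be that of a solid or that of de Rham, Gabadadze and Tolley for some reference metric. Around a flat vacuum with an invertible mass matrix only the second survives, and Lorentz invariance is forced. For Lorentz invariant potentials we find all solutions in every dimension, without the assumptions on stability and stress.

---

In how many ways can the graviton be given a mass? The Fierz-Pauli (FP) term [1] describes five degrees of freedom (DoF), but a generic nonlinear completion brings in a sixth one, which is a ghost [2]. The potential of de Rham, Gabadadze and Tolley (dRGT) [3] avoids the ghost exactly [4]. Order by order around flat space, it is the only Lorentz invariant (LI) completion that does so [3].

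Comelli, Crisostomi, Nesti and Pilo [5] reduced the problem, on any background, to two differential equations for the potential. The first makes the Hessian in lapse and shift singular, and the second removes a leftover half DoF. They solved the LI case in $d=2$ dimensions. In $d=3$ and $d=4$ they found four and eight families, related to the branches of a matrix square root [6], and left open whether these lists are complete. Bañados [7] supported uniqueness in $d=3$ by linearization and by series computed to sixth order, leaving $d=4$ open. Without Lorentz invariance, the general solution of the two equations contains two free functions [8]. With Lorentz invariance but broken translations, two classes of theories were found within an ansatz [9].

The free functions of [8] refer to one preferred slicing. Here we ask which potentials keep a singular Hessian when the slicing is tilted. We show that, under two mild assumptions and with no symmetry imposed, they are the dRGT potentials and the solids. The reference metric is produced by the proof. We then settle the uniqueness question of [5] in every dimension. Only the first of the two equations is used.

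We consider

$$S=M_{\rm pl}^2\int d^dx\,\sqrt{-g}\,(R-m^2V),\qquad \mathcal V=N\sqrt\gamma\,V, \tag{1}$$

where $V$ is a smooth function of the metric, $N^A=(N,N^i)$ are lapse and shift, and $\gamma_{ij}$ is the spatial metric. If $\mathcal V_{AB}=\partial^2\mathcal V/\partial N^A\partial N^B$ is invertible in $d=4$, six DoF propagate [5]. All our arguments take place at one spacetime point, so $V$ may also depend on the coordinates. We set $d=4$ until the section on LI solutions.

***Canonical analysis on a generic slicing.*** Indices are moved with $g$, and $x\cdot y=g(x,y)$. Define

$$\tau_{\mu\nu}=\frac{\partial V}{\partial g^{\mu\nu}},\qquad M_{\mu\nu\rho\sigma}=\frac{\partial^2V}{\partial g^{\mu\nu}\partial g^{\rho\sigma}} . \tag{2}$$

The stress tensor of the potential is proportional to $2\tau-Vg$. For a covector $k$ and a vector $w$, let

$$g_w^{-1}=(1+w\otimes k)\,g^{-1}\,(1+w\otimes k)^T. \tag{3}$$

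The term of $V(g_w)$ quadratic in $w$ is

$$Q_k(w,w)=k^2\,\tau(w,w)+2M(w,k;w,k). \tag{4}$$

For $k=dt$, the change (3) fixes $\gamma_{ij}$ and translates the unit normal $(1,-N^i)/N$ by $w/N$. Regard $V$ as a function of this normal, and extend it to the homogeneous function $\hat V(z_0,z)=z_0V(z/z_0)$ of five variables. Then $V=\hat V(1,z)$ and $NV=\hat V(N,1,-N^i)$. The Hessian of $\hat V$ annihilates the radial direction, so its restrictions to these two hyperplanes are congruent. Hence $Q_k$ has the rank and signature of $\mathcal V_{AB}$ on the slicing with conormal $k$. Up to a factor, it is the principal symbol of the Stückelberg fields, whose degeneracy was discussed in [10].

Let $Q(w,w';k,k')$ be the polarization of (4), symmetric in each pair, and set $\bar Q=Q-\tau(w,w')\,k\cdot k'$. The symmetries of $M$ give

$$Q(w,w';k,k')-Q(k,k';w,w')=\tau(w,w')\,k\cdot k'-\tau(k,k')\,w\cdot w', \tag{5}$$

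$$2M(a,b;c,e)=\bar Q(a,c;b,e)+\bar Q(a,e;b,c)-\bar Q(a,b;c,e). \tag{6}$$

Since $\det Q_k$ is a polynomial in $k$, the Hessian is singular on an open set of slicings if and only if

$$\det Q_k=0\quad\text{for all }k. \tag{7}$$

We solve (7) for all metrics near a given $g_0$, which need not satisfy any field equation. We make two assumptions.

**(S)** At $g_0$ there is a covector $k_+$ for which $Q_{k_+}$ has at least three negative eigenvalues. There is also a hyperplane $\Sigma$ of covectors such that, for every nonzero $l\in\Sigma$, $Q_l$ has rank at least three and at least two positive eigenvalues.

**(G)** The matrix $\tau^\mu{}_\nu$ has four distinct eigenvalues, possibly complex, for a dense set of metrics near $g_0$.

Take $k_+=dt$ and let $\Sigma$ be the spatial wave vectors. Then (S) says that three Stückelberg fields have positive kinetic energy, and that the gradient terms keep rank three in every direction with at least two stable modes. The FP term gives $Q_k=\frac12[k^2w^2-(k\cdot w)^2]$ and satisfies (S). The condition is open, so we work in a ball $\mathcal O$ of metrics on which it holds. For analytic $V$, it suffices to check (G) at a single metric.

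***The null vector.*** Fix $g\in\mathcal O$. By (7) and (S), $Q_k$ has generic rank three. Its kernel is spanned by a real vector $v(k)$ whose components are coprime homogeneous polynomials of some degree $\nu$. The adjugate of $Q_k$ is symmetric of rank one, so

$$\operatorname{adj}Q_k=p(k)\;v(k)\otimes v(k),\qquad \deg p=6-2\nu . \tag{8}$$

Here $p$ is a polynomial, because the products $v^\mu v^\rho$ have no common factor.

Stability bounds $\nu$. The zeros of $v$ have codimension at least two. We can therefore choose $l$ close to a nonzero element of $\Sigma$ so that $v\neq0$ along $k(s)=k_+\cos s+l\sin s$. On this curve $Q_k$ induces a form on $\mathbb R^4/v(k)$, whose determinant is $p$ times a nonvanishing factor.

The induced form has no positive eigenvalue at $s=0$ and $s=\pi$, and at least two at $s=\pi/2$. At a zero of $p$ of order $j$ its corank is at most $j$, so at most $j$ eigenvalues change sign. Thus $p$ has at least four zeros in $(0,\pi)$, counted with multiplicity. This gives $6-2\nu\ge4$, that is, $\nu\le1$.

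If $\nu=1$, then $v=Lk$ for a matrix $L$ of rank at least two, and

$$Q(Lk,w;k,k)=0\quad\text{for all }k,w. \tag{9}$$

We claim that $L$ is invertible. Suppose that $Lk_0=0$ with $k_0\ne0$. Replacing $k$ by $k+sk_0$ in (9) gives

$$Q(Lk,w;k_0,k_0)=0,\qquad Q(Lk,w;k,k_0)=0 .$$

By the first relation $Q_{k_0}$ has corank at least two. So $k_0$ is neither in $\Sigma$ nor parallel to $k_+$. In particular $\ker L\cap\Sigma=0$, and $L$ has rank three.

By the second relation, the trilinear form $Q(Lx,Ly;z,k_0)$ is antisymmetric in $x,z$. It is also symmetric in $x,y$, so it vanishes. Hence $Q_{k_++sk_0}$ agrees with $Q_{k_+}\le0$ on the hyperplane $\operatorname{im}L$, and has at most one positive eigenvalue. But $k_++sk_0$ is a nonzero element of $\Sigma$ for some $s$, which contradicts (S).

Finally, $\nu$ is constant on $\mathcal O$. The map $l\mapsto\ker Q_l$ on the unit sphere of $\Sigma$ depends continuously on $g$. It is constant when $\nu=0$ and covers a projective plane when $\nu=1$, so neither case is a limit of the other. In each case $v$ or $L$ spans the one-dimensional solution space of a linear system, and can be chosen smooth in $g$.

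***The case $\nu=0$.*** Now $Q(v,\cdot\,;\cdot,\cdot)=0$. Setting $w=k=v$ in (5) shows that $\tau v=\tau_0v$ for a scalar $\tau_0$. For a variation $h^{\mu\nu}=\delta g^{\mu\nu}$, eq. (6) then gives

$$M(v,x;h)=-\tau_0\,h(v,x)+\tfrac12\tau_0\,(v\cdot x)\operatorname{tr}h . \tag{10}$$

Vary the relation $\tau_{\mu\nu}v^\nu=\tau_0\,g_{\mu\nu}v^\nu$ and use (10). The result is

$$(\tau-\tau_0)\,\delta v=\big(\delta\tau_0-\tfrac12\tau_0\operatorname{tr}h\big)\,v . \tag{11}$$

Where $\tau_0$ is a simple eigenvalue, $v$ is not in the image of $\tau-\tau_0$, so both sides vanish. By (G) and continuity, $\delta v\parallel v$ and $\delta\tau_0=\frac12\tau_0\operatorname{tr}h$ on all of $\mathcal O$.

Thus $v$ has a fixed direction and $\tau_0=\beta/(2\sqrt{-g})$ with $\beta$ constant. In linear coordinates with $v\parallel\partial_0$, the function $V-\beta/\sqrt{-g}$ does not depend on $g^{0\mu}$. Therefore

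$$V=U(g^{ij})+\frac{\beta}{\sqrt{-g}} . \tag{12}$$

The last term is a constant in the Lagrangian. The first is the Lagrangian of three scalar fields in unitary gauge, that is, of a solid, which need not be isotropic.

***The case $\nu=1$.*** Let $\theta=L^{-1}$, regarded as an endomorphism of the tangent space, and define $\rho(x,x';k,k')=Q(Lx,Lx';k,k')$. Eq. (9) reads $\rho(k,x;k,k)=0$. Polarizing it gives the cyclic identity

$$\rho(x,a;b,c)+\rho(x,b;c,a)+\rho(x,c;a,b)=0 . \tag{13}$$

In particular $\rho(x,x;k,k)=-2\rho(x,k;x,k)$, so $\rho$ is symmetric under exchange of its two pairs. It also vanishes whenever three arguments are parallel. Eq. (5) becomes

$$\rho(\theta w,\theta w';k,k')-\rho(w,w';\theta k,\theta k')=\tau(w,w')\,k\cdot k'-\tau(k,k')\,w\cdot w' . \tag{14}$$

We work over $\mathbb C$, at a metric where $\tau$ has distinct eigenvalues. No two-plane can then be isotropic for both $g$ and $\tau$. Otherwise $\det(\tau-sg)$ would be the square of a $2\times2$ determinant. We show in three steps that $\theta$ is diagonal in the eigenbasis of $\tau$.

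First, each eigenspace of $\theta$ is a line. If $u$ is an eigenvector, (14) with $w=w'=k=u$ gives $\tau(u,u)\,u=u^2\,\tau u$. So $u$ is either an eigenvector of $\tau$ or isotropic for both forms. Since $\tau$ has only four eigendirections, a larger eigenspace would contain a doubly isotropic plane.

Second, different generalized eigenspaces of $\theta$ are orthogonal for both forms. Put $w=w'=x$, $k=\theta x$ and $k'=\theta^{-1}x$ in (14). The left side vanishes, so

$$\tau(x,x)\;\theta x\cdot\theta^{-1}x=x^2\;\tau(\theta x,\theta^{-1}x).$$

The quadratic form $x^2$ is irreducible and does not divide $\tau(x,x)$. Hence there is a number $c$ with $G(\theta x,\theta^{-1}x)=c\,G(x,x)$ for both $G=g$ and $G=\tau$. Equivalently,

$$G(\theta^2x,y)+G(x,\theta^2y)-2c\,G(\theta x,\theta y)=0 . \tag{15}$$

Let $Y_a$ be the generalized eigenspace with eigenvalue $a\neq0$. On bilinear forms on $Y_a\times Y_b$, the operator in (15) has the single eigenvalue $a^2+b^2-2cab$. So $G(Y_a,Y_b)=0$ unless this number vanishes.

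Suppose that $c\ne1$. Each $Y_a$ is then doubly isotropic, hence a line, and there are four distinct eigenvalues. For given $a$, at most two values of $b$ satisfy $a^2+b^2=2cab$. Some pair $Y_a,Y_b$ therefore spans a doubly isotropic plane, which is impossible. So $c=1$, and $G(Y_a,Y_b)=0$ for $a\neq b$.

Third, there are no Jordan blocks. By the first step, $Y_a$ has a basis $z_1,\dots,z_r$ with $(\theta-a)z_i=z_{i-1}$ and $z_0=0$. In this basis (15) gives

$$G_{i-1,j+1}+G_{i+1,j-1}=2G_{ij},\qquad 1\le i,j\le r-1 .$$

Each antidiagonal with $i+j\le r$ is an arithmetic progression with vanishing ends, so it vanishes. For $r\ge2$ the determinant of $G$ on $Y_a$ then contains the factor $G_{1r}^2$. Taking $G=\tau-sg$, we would find a repeated eigenvalue of $\tau$. So $r=1$.

We have obtained a complex basis with $u_i\cdot u_j=\delta_{ij}$, $\tau u_i=\tau_iu_i$ and $\theta u_i=\theta_iu_i$, where the $\theta_i$ are distinct. In this basis (14) reads

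$$(\theta_i\theta_j-\theta_p\theta_q)\,\rho_{ij,pq}=(\tau_i-\tau_p)\,\delta_{ij}\delta_{pq}. \tag{16}$$

Taking $i=j\ne p=q$ shows that $\theta_i^2\neq\theta_p^2$ and fixes $\rho_{ii,pp}=-2\rho_{ip,ip}$. For distinct $i,p,q$ we get $\rho_{ip,iq}=0$, and then $\rho_{ii,pq}=0$ by (13).

For four distinct indices, at most one of the numbers $\theta_1\theta_2-\theta_3\theta_4$, $\theta_1\theta_3-\theta_2\theta_4$, $\theta_1\theta_4-\theta_2\theta_3$ can vanish, because the $\theta_i^2$ are distinct. Two of the three components in (13) are therefore zero, and so is the third. Altogether,

$$Q_k(w,w)=\sum_{i<j}a_{ij}\,(\theta_iw_ik_j-\theta_jw_jk_i)^2,\qquad a_{ij}=\frac{\tau_i-\tau_j}{\theta_i^2-\theta_j^2}. \tag{17}$$

***Solutions.*** It remains to integrate the case $\nu=1$, by finding how $\theta$ depends on the metric. We stay on the open dense set where $\tau$ has distinct eigenvalues. There $\theta$ is self-adjoint and commutes with $\tau$.

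By (6) and (17), $M$ is invariant under each reflection $u_i\to-u_i$. Comparing (4) and (17) at $w=u_i$, $k=u_j$ gives $2M_{ij,ij}=a_{ij}\theta_i^2-\tau_i$. So for $i\ne j$ the endomorphism $g^{-1}\tau$ varies by

$$\delta(g^{-1}\tau)_{ij}=(\tau_j+2M_{ij,ij})\,h_{ij}=a_{ij}\theta_j^2\,h_{ij}.$$

Varying $[\theta,g^{-1}\tau]=0$ then yields

$$\delta\theta_{ij}=\frac{\theta_j^2\,h_{ij}}{\theta_i+\theta_j},\qquad i\ne j . \tag{18}$$

Every variation can be written uniquely as $h=Z\theta+\theta Z$ with $Z$ symmetric. Eq. (18) says that $D(Z)=\delta\theta-Z\theta^2$ is a diagonal matrix.

The diagonal is fixed by a classical property of the homogeneous Monge-Ampère equation: its null direction is constant along itself [11,8]. We recall the proof. Fix a covector $k$ for which $Q_k$ has rank three, and let $F(w)=V(g_w)$. The matrices $1+w\otimes k$ form a local group, so the Hessian $F_{ab}(w)$ is proportional to $Q_k$ at $g_w$. Its kernel is spanned by $v=\theta^{-1}g^{-1}k$, evaluated at $g_w$. Differentiating $F_{ab}v^b=0$ and contracting with $v^a$ gives $F_{abc}v^bv^c=0$. Differentiating along $v$ then gives $F_{ab}\,v^c\partial_cv^b=0$. Hence $\delta v\parallel v$ under $h=v\otimes k+k\otimes v$.

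This variation corresponds to $Z=v\otimes v$. From $\theta v=g^{-1}k$ we get

$$\delta\theta\,v+\theta\,\delta v=k^2v+(v\cdot k)\,\theta v .$$

Since $Z\theta^2v=k^2v$, it follows that $D(v\otimes v)\,v\parallel\theta v$. This holds for generic real $v$, hence for all complex $v$. As $D$ is diagonal, $D_{ii}(v\otimes v)/\theta_i$ does not depend on $i$. By linearity, $D(Z)=\kappa(Z)\,\theta$ for a scalar $\kappa(Z)$, and

$$\delta(g\theta^2)=g\,(-h\theta^2+\theta\,\delta\theta+\delta\theta\,\theta)=2\kappa\;g\theta^2 . \tag{19}$$

By continuity, $\theta$ is self-adjoint and $g\theta^2$ has a fixed direction on all of $\mathcal O$. We are free to rescale $\theta$ by a function, so we may take $g\theta^2=f$ with $f$ constant. The tensor $f=g(\theta\,\cdot,\theta\,\cdot)$ is a Lorentzian metric, and $\theta$ is a smooth real square root of $g^{-1}f$.

The matrix $\theta$ is also $f$-self-adjoint, and $g^{-1}=\theta^2f^{-1}$. The map $g\mapsto\theta$ between ten-dimensional spaces thus has a smooth left inverse, and $\theta$ is a coordinate on $\mathcal O$. In this coordinate $V$ has two properties.

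First, $V$ is affine along every rank-one line $\theta+s\,x\otimes fx$. Indeed, this line is the family (3) with $k=g\theta x$ and $w=sx$, and $x$ is a null vector of $Q_k$. Rank-one matrices span the space, so $V$ is a polynomial in $\theta$.

Second, $V$ is invariant under $\delta\theta=[\omega,\theta]$ for $\omega\in so(f)$. Indeed $\delta V=2\operatorname{tr}(g^{-1}\tau\,\omega)$. This vanishes because $g^{-1}\tau$ commutes with $\theta$ and is therefore $f$-self-adjoint.

On matrices diagonal in a complex $f$-orthonormal basis, $V$ is thus a symmetric polynomial that is affine in each entry. Such a polynomial is a linear combination of the elementary symmetric polynomials $e_n$. The conjugates of these matrices are dense, so

$$V=\sum_{n=0}^4\beta_n\,e_n\big(\sqrt{g^{-1}f}\,\big) \tag{20}$$

with real constants $\beta_n$. This is the dRGT potential, on the branch selected by $\theta$.

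Conversely, (12) satisfies (7) with null vector $\partial_0$, because $g_w^{ij}$ does not involve $w^0$ and $1/\sqrt{-g_w}$ is affine in $w$. That (20) satisfies (7) follows from eq. (26) below, by continuity where eigenvalues coincide. We have proved the main result.

**Theorem 1.** *Let $V$ be a smooth potential in four dimensions that satisfies (S) and (G) at $g_0$. Its Hessian in lapse and shift is singular on an open set of slicings, for all metrics near $g_0$, if and only if near $g_0$ it is a solid (12) or a dRGT potential (20) for some Lorentzian metric $f$ and some smooth real branch of the square root.*

Suppose now that $g_0$ is a flat vacuum. After dropping a constant from the Lagrangian, we have $V=0$ and $\tau=0$ at $g_0$, and $M$ is the mass matrix. Assume that $M$ is invertible. The components of $\tau$ in an orthonormal frame are then local coordinates near $g_0$, so (G) holds automatically. Solids are excluded, since (10) with $\tau_0=0$ makes $M$ singular.

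At $g_0$ the right side of (14) vanishes. Setting $w=w'=x$ and $k=\theta x$ gives $Q_x(\theta x,\cdot)=0$. For generic $x$ the kernel of $Q_x$ is spanned by $\theta^{-1}x$, so $\theta^2\propto1$. Opposite eigenvalues cannot occur, because the map $\theta\mapsto\theta^2f^{-1}$ would then be singular. Hence $\theta\propto1$ and $f\propto g_0$.

**Corollary.** *Let $g_0$ be a flat vacuum with an invertible mass matrix satisfying (S). If (7) holds near $g_0$, then $V$ is a dRGT potential with $f\propto g_0$. In particular $V$ is Lorentz invariant and its mass term is FP.*

This obstruction is nonlinear. Among the Lorentz breaking masses of [12], consider

$$V=\tfrac14m_2^2\,\big[h_{ij}h_{ij}-(h_{ii})^2\big]-\tfrac12m_1^2\,\big(h_{0i}h_{0i}-h_{00}h_{ii}\big)+O(h^3),\qquad m_1^2,m_2^2>0 . \tag{21}$$

At the vacuum, $2Q_k=m_2^2\,|\vec w\times\vec k|^2-m_1^2\,|w_0\vec k-k_0\vec w|^2$, which is singular for every $k$. The mass matrix is invertible and (S) holds. By the corollary, no smooth completion preserves (7) unless $m_1^2=m_2^2$.

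***LI solutions.*** Let $d\ge2$ be arbitrary, and drop (S) and (G). Let $V$ depend only on the eigenvalues $\lambda_i=\sigma_i^2$ of $X=g^{-1}\eta$. We work on a ball of metrics where they are distinct, and write $V=\Phi(\sigma_1,\dots,\sigma_d)$. Subscripts on $\Phi$ denote derivatives, taken with respect to $\sigma$ and $\bar\sigma$ for a complex conjugate pair.

Lorentz transformations move $dt$ through an open set of directions. The equation $\det\mathcal V_{AB}=0$ of [5], imposed on a single slicing, therefore implies (7).

Use a complex $g$-orthonormal eigenbasis of $X$ and set $y_i=\sigma_iw_i$. Second order perturbation theory for the eigenvalues under (3) gives

$$\delta\sigma_i=y_ik_i+\sum_{j\ne i}\frac{\sigma_i(y_i^2k_j^2+y_j^2k_i^2)+2\sigma_j\,y_iy_jk_ik_j}{2(\lambda_i-\lambda_j)}+O(w^3). \tag{22}$$

We thus recover the acoustic tensor of an isotropic elastic medium [13],

$$Q_k=\tfrac12\sum_i\Phi_{ii}\,y_i^2k_i^2+\sum_{i<j}\big[a_{ij}(y_i^2k_j^2+y_j^2k_i^2)+2c_{ij}\,y_iy_jk_ik_j\big], \tag{23}$$

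$$a_{ij}=\frac{\sigma_i\Phi_i-\sigma_j\Phi_j}{2(\lambda_i-\lambda_j)},\qquad c_{ij}=\frac{\Phi_{ij}}2+\frac{\sigma_j\Phi_i-\sigma_i\Phi_j}{2(\lambda_i-\lambda_j)} . \tag{24}$$

Suppose that $a_{ij}\ne0$ at some metric, and let $k$ have only the components $k_i$ and $k_j$. Then $Q_k$ splits into a $2\times2$ block and diagonal entries $a_{li}k_i^2+a_{lj}k_j^2$, one for each other index $l$. None of these entries vanishes identically, since $a_{li}=a_{lj}=0$ would imply $a_{ij}=0$. The block must therefore be singular:

$$\big(\tfrac12\Phi_{ii}k_i^2+a_{ij}k_j^2\big)\big(\tfrac12\Phi_{jj}k_j^2+a_{ij}k_i^2\big)=c_{ij}^2\,k_i^2k_j^2 .$$

Comparing coefficients,

$$\Phi_{ii}=\Phi_{jj}=0,\qquad c_{ij}^2=a_{ij}^2 . \tag{25}$$

Every other index $l$ also belongs to a pair with nonzero $a$, so all the $\Phi_{ll}$ vanish at this metric.

Let $\mathcal Z$ be the closed set where all $a_{ij}$ vanish to infinite order. Outside $\mathcal Z$, the metrics with some $a_{ij}\neq0$ are dense. So on each component of the complement of $\mathcal Z$, $\Phi$ is a polynomial, affine in each variable. Such a component has no boundary point in $\mathcal Z$, since a nonzero polynomial $\sigma_i\Phi_i-\sigma_j\Phi_j$ cannot vanish to infinite order. Hence $\mathcal Z$ is either the whole ball or empty.

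In the first case all the $\sigma_i\Phi_i$ coincide, and $V$ is locally a function of $\det X$. Then $\mathcal V$ depends only on $N\sqrt\gamma$, and its Hessian has rank at most one.

In the second case, fix a pair of indices and write $\Phi=b+q\sigma_i+q'\sigma_j+b'\sigma_i\sigma_j$, with coefficients polynomial in the other variables. Eq. (24) gives

$$a_{ij}=\frac{q\sigma_i-q'\sigma_j}{2(\lambda_i-\lambda_j)},\qquad c_{ij}=\frac{q\sigma_j-q'\sigma_i}{2(\lambda_i-\lambda_j)},\qquad a_{ij}^2-c_{ij}^2=\frac{q^2-q'^2}{4(\lambda_i-\lambda_j)} .$$

If $a_{ij}$ vanishes identically, then $q=q'=0$. Otherwise (25) gives $q'=\pm q$ as polynomials.

Choose the signs of $\sigma_2,\dots,\sigma_d$ so that $q'=q$ for each pair $(1,j)$. Then $\Phi$ is invariant under the transpositions $(1\,j)$, which generate all permutations. Being symmetric and affine in each variable, it equals $\sum_n\beta_ne_n(\sigma)$.

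Conversely, for any such $\Phi$ we have $c_{ij}=-a_{ij}$ and

$$Q_k=\sum_{i<j}a_{ij}\,(y_ik_j-y_jk_i)^2,\qquad a_{ij}=\frac{q}{2(\sigma_i+\sigma_j)} . \tag{26}$$

This form has the null vector $y=k$. Unless $\beta_1=\dots=\beta_{d-1}=0$, all the $a_{ij}$ are generically nonzero. Taking $k$ along a basis vector then shows that the generic rank is $d-1$.

**Theorem 2.** *Let $d\ge2$, and let $V$ be a smooth function of the eigenvalues of $g^{-1}\eta$ on a ball of metrics where they are distinct. Then $\det\mathcal V_{AB}=0$ if and only if $V$ is locally a function of $\det(g^{-1}\eta)$, or $V=\sum_{n=0}^d\beta_ne_n(\sigma)$ for constants $\beta_n$ and one choice of the square roots $\sigma_i=\pm\sqrt{\lambda_i}$.*

An overall sign of the $\sigma_i$ is absorbed in the $\beta_n$, which leaves $2^{d-1}$ branches. The four and eight families of [5] therefore exhaust the solutions of rank $d-1$ in $d=3$ and $d=4$. They satisfy the second equation of [5], as checked in [5,6], so for LI potentials of this rank the first equation implies the second. In $d=4$, no LI potential has a Hessian of generic rank two.

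***Discussion and conclusions.*** On a single slicing, the conditions for five DoF leave two free functions [8]. Under (S) and (G), requiring a singular Hessian on neighbouring slicings as well leaves only dRGT and solids. Both are known to carry five DoF generically [4,6,8]. The Lorentz breaking example built from $g^{ij}\delta_{ij}$ in [5] is a solid.

Theorem 1 also covers potentials with partial symmetry. The direction of $f$, or of $v$, is determined by $V$. So if $V$ is invariant under a simple Lie algebra, $f$ or $v$ is invariant too. For rotations this leaves $f\propto{\rm diag}(-c^2,1,1,1)$ or $v\parallel\partial_t$.

Similarly, let $V$ be LI but depend on the coordinates $\phi^\mu$. A singular Hessian on one slicing again implies (7). At a point with $\phi^2\neq0$ where (S) and (G) hold, the stabilizer of $\phi$ forces either $f_{\mu\nu}=a\,\eta_{\mu\nu}+b\,\phi_\mu\phi_\nu$ or $v\parallel\phi$. These are the generalized and projected mass terms of [9], obtained here without an ansatz.

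Assumption (G) cannot simply be dropped. For a constant nondegenerate two-form $\Omega$, the potential $V=\frac14\Omega_{\mu\nu}\Omega^{\mu\nu}$ gives

$$Q_k=\tfrac12\big[k^2\alpha^2-(k\cdot\alpha)^2\big],\qquad \alpha_\nu=w^\mu\Omega_{\mu\nu}.$$

It satisfies (7) and (S), but its $L$ is antisymmetric, so it is neither (12) nor (20). This is Maxwell theory in Darboux coordinates, and its stress tensor has double eigenvalues. We have not classified the Lorentz breaking potentials that violate (S) or (G).

Finally, a potential that violates (7) is not thereby inconsistent. In other theories with a preferred frame, a mode that appears only on tilted slicings can be an instantaneous one, fixed by boundary conditions [14]. Theorem 1 shows that, under its assumptions, every five-DoF potential other than dRGT and solids must rely on such a preferred slicing.
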